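\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rmax}{\operatorname{r_{max}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}

\begin{document}

\title[Sums of ridge polynomials]{Sharp asymptotic bounds\\for sums of ridge polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

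\begin{abstract}
Let $M(n,d)$ be the least $r$ such that every real, or every complex, polynomial of degree at most $d$ in $n$ variables is a sum of $r$ univariate polynomials in linear forms. For fixed $n\ge3$, the known bounds determine only the leading term of $M(n,d)$ as $d$ grows. We determine the second term, which agrees with the count of parameters for $n\ge 4$, but not for $n=3$. We also show that the maximum simultaneous Waring rank of $k$ ternary forms of degree $d$ is $\frac{k}{2(k+1)}d^2+O(d)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the inhomogeneous version of the Waring problem for polynomials: to find the least number $M(n,d)$ of summands that allows one to write \emph{every} polynomial $f$ of degree at most $d$ in $n$ variables as
\[
f=g_1(l_1)+\cdots+g_r(l_r)\;,
\]
with linear forms $l_i$ and univariate polynomials $g_i$. Such summands are called \emph{ridge polynomials}. The study of $M(n,d)$ was begun by Schinzel \cite{S1}, \cite{S2}, after a question of Oskolkov. For the role of these sums in approximation theory we refer to the book \cite{Pi}, and for applications to neural networks and system identification to \cite{CQU}.

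Let $N=\binom{n+d-1}{n-1}$ be the number of monomials of degree $d$. A general choice of $N$ linear forms works for all $f$ at once, and no smaller set does. The problem is therefore to find the saving $N-M(n,d)$ that can be guaranteed by adapting the linear forms to $f$. One has $M(2,d)=d$ (see \cite{S1}). For fixed $n\ge3$ and large $d$, the best estimates we are aware of are
\begin{equation}\label{Known}
\binom{n+d-2}{n-2}\;\le\;N-M(n,d)\;\le\;\frac{\sqrt2}{(n-2)!}\,d^{\,n-\frac32}+O\left(d^{\,n-2}\right)\;.
\end{equation}
The left inequality is the bound $M(n,d)\le\binom{n+d-2}{n-1}$ of Bia{\l}ynicki-Birula and Schinzel \cite{BS}. The right one comes from a count of parameters, as in \cite{S1}. The two sides have different orders of magnitude, $d^{\,n-2}$ and $d^{\,n-3/2}$. Comon, Qi and Usevich \cite{CQU} improve on \cite{BS} when the number of variables is large, using the theorem that the maximum rank is at most twice the generic rank \cite{BT}. That theorem cannot help in our range, where twice the generic rank exceeds $N$.

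We close the gap in \eqref{Known}, by proving that
\begin{equation}\label{Main3}
M(3,d)=\frac{d^2}2-\frac{2\sqrt2}3\,d^{\frac32}+O(d)
\end{equation}
and, for every fixed $n\ge4$,
\begin{equation}\label{Main4}
M(n,d)=\frac{d^{\,n-1}}{(n-1)!}-\frac{\sqrt2}{(n-2)!}\,d^{\,n-\frac32}+O\left(d^{\,n-2}\log d\right)\;.
\end{equation}
Thus, in four or more variables, asymptotically all of the saving allowed by the count of parameters is available for every polynomial. In three variables the worst polynomials get two thirds of it. The results hold over $\mathbb{C}$, $\mathbb{R}$ and $\mathbb{Q}_p$, among other fields. We do not determine the exact values of $M(n,d)$, but our ternary bounds are explicit. For instance, they narrow the range $3959\le M(3,100)\le5050$, given by the count of parameters and by \cite{BS}, to $4280\le M(3,100)\le4459$.

A ridge decomposition of $f$ is a simultaneous Waring decomposition of its homogeneous parts, and we shall work with an arbitrary list $\bd=(d_1,\ldots,d_k)$ of degrees. For ternary forms we determine the maximum simultaneous rank $\rmax(3,\bd)$ up to an error of $\max_jd_j+2$, whatever the list. For $k$ equal degrees this gives
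\begin{equation}\label{MainS}
\rmax\big(3,(d,\ldots,d)\big)=\frac k{2(k+1)}\,d^2+O(d)\;,
\end{equation}
whereas the count of parameters suggests the coefficient $\frac k{2(k+2)}$. Over an algebraically closed field the case $k=1$ of \eqref{MainS} is due to De Paris \cite{DP}, whose upper bound $\left\lfloor(d^2+6d+1)/4\right\rfloor$ is smaller by two than ours in that case. For $k\ge2$ we know of no earlier upper bound with leading coefficient below the trivial value $1/2$: neither \cite{BT} nor the application of \cite{DP} to each form gives one. For binary forms, see \cite{GJM}.

Let us describe the method. If the zero list of forms has a decomposition with $r$ linear forms at which the summation map has surjective differential, then every list has rank at most $r$. This criterion is \cite[Lemma~2.1]{BM}, where it is applied to three-way tensors. It is also used in \cite{BrS}, for powers of forms of higher degree. Our task is to construct such \emph{regular zeros} with very few linear forms, which we regard as points of $\Ps^{n-1}$.

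In the plane we use a staircase of points, that is, a union of rectangular grids, each supporting a linear relation in one of the degrees. The same staircases, read as sets of monomials, give lower bounds that nearly match.

In dimension $m=n-1\ge3$ we cut the sets of monomials into pieces, and glue regular zeros of the pieces. The main case is that of a family of cubes, one for each degree, with slightly different sides. We divide the degrees into two groups and cut each cube into $2^m$ boxes. A grid of points handles each of the resulting families with little waste, except for the two families on the diagonal, which consist again of cubes and are treated by induction. The accumulated waste is negligible when $m\ge3$.

Section~\ref{Notation} fixes the notation, and Section~\ref{Moments} contains the criterion and the gluing lemma. The two constructions occupy Sections~\ref{Stairs} and~\ref{Boxes}. The bounds on ranks are collected in Section~\ref{Final}, where \eqref{Main3} and \eqref{Main4} appear as Proposition~\ref{Ridge}.

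\section{Notation and Conventions}\label{Notation}

Throughout, $\K$ is a field of characteristic zero which is \emph{large}: on every smooth irreducible $\K$-variety that has a $\K$-point, the $\K$-points are Zariski dense. Algebraically closed fields, real closed fields and $p$-adic fields are large (see \cite{Po}). We set $m:=n-1\ge2$. The set $\N$ contains $0$, and we write $|\alpha|$ for the sum of the entries of $\alpha$ and $a_+$ for $\max\{a,0\}$. Logarithms are natural. Constants implied by the symbol $O$ depend only on $n$.

Let $\bd=(d_1,\ldots,d_k)$ be a list of positive integers, and let $f_j\in\K[x_0,\ldots,x_m]$ be a form of degree $d_j$ (possibly zero) for each $j$. The \emph{simultaneous rank} $\rk(f_1,\ldots,f_k)$ is the least $r$ for which there are linear forms $l_1,\ldots,l_r$ over $\K$ such that each $f_j$ is a linear combination of $l_1^{d_j},\ldots,l_r^{d_j}$. Its maximum over all such lists of forms is $\rmax(n,\bd)$. Since a constant can be absorbed in any ridge polynomial, taking homogeneous parts gives
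\begin{equation}\label{MR}
M(n,d)=\rmax\big(n,(1,2,\ldots,d)\big)\;.
\end{equation}
For a positive integer $t$ we set
\[
[t]:=\{0,\ldots,t-1\}\;,\qquad\Delta(t):=\{\alpha\in\N^m:|\alpha|<t\}\;,\qquad N(t):=\binom{t+m-1}m\;.
\]
Then $N(t)=\sharp\Delta(t)$ is the dimension of the space of forms of degree $t-1$.

\begin{defn}\label{DL}
For a nonempty list $\be=(e_1,\ldots,e_k)$ of nonnegative integers, let
\[
\sigma_\be(t):=\sum_j(e_j+1-t)_+\;,\qquad\Lambda(\be):=\sum_{t\ge0}\min\{t+1,\sigma_\be(t)\}\;,
\]
and let $D(\be)$ be the least positive integer $D$ with $\sigma_\be(D)\le D$.\footnote{The summands of $\Lambda(\be)$ are familiar from Iarrobino's theory of compressed algebras \cite{I}, here in two variables. We shall not need that theory.} We denote by $\be\pm\one$ the list with entries $e_j\pm1$.
\end{defn}

\begin{rem}
Let $D:=D(\be)$, $w_j:=(e_j+1-D)_+$ and $e:=\max_je_j$. Then $D\le e+1$ and $\sum_jw_j\le D$. We have $\sigma_\be(t)\ge t+1$ for $0\le t<D$, and $\sigma_\be(t)\le t$ for $t\ge D$. Hence
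\begin{equation}\label{Closed}
\Lambda(\be)=\binom{D+1}2+\sum_j\binom{w_j+1}2\;.
\end{equation}
Moreover $\sigma_{\be+\one}(t+1)=\sigma_\be(t)$, which vanishes for $t>e$. Therefore
\begin{equation}\label{Shift}
\Lambda(\be+\one)=1+\sum_{t=0}^e\min\{t+2,\sigma_\be(t)\}\le\Lambda(\be)+e+2\;.
\end{equation}
\end{rem}

Two elementary facts will be used repeatedly.

\begin{rem}\label{Lagrange}
If $q\in\K[y]$ is monic of degree $s$, with $s$ distinct roots in $\K$, then
\[
\sum_{q(a)=0}\frac{a^h}{q'(a)}=0\qquad\text{for }0\le h\le s-2\;.
\]
Indeed, the sum is the coefficient of $y^{s-1}$ in Lagrange's interpolation formula for $y^h$.
\end{rem}

\begin{rem}\label{General}
Let $W_1,\ldots,W_k$ be spaces of Laurent polynomials in $m$ variables, each of dimension at most $s$. Then there is a set of at most $s$ points of $(\K^*)^m$ on which no nonzero element of any $W_j$ vanishes identically. Indeed, vanishing at a general point lowers the dimensions of all the nonzero $W_j$ at once.
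\end{rem}

\section{Preparatory Lemmas on Moment Maps}\label{Moments}

To be able to cut the problem into pieces, we formulate it for arbitrary sets of monomials.

\begin{defn}
A \emph{family} is a list $\bA=(A_1,\ldots,A_k)$ of finite subsets of $\Z^m$. Its $r$-th \emph{moment map} sends points $p_1,\ldots,p_r\in(\K^*)^m$ and coefficients $c_{ij}\in\K$ ($1\le i\le r$, $1\le j\le k$) to
\[
\Phi(p,c):=\Big(\sum_{i=1}^rc_{ij}\,p_i^\alpha\Big)_{1\le j\le k,\;\alpha\in A_j}\in\bigoplus_j\K^{A_j}\;.
\]
A \emph{regular zero of size $r$} for $\bA$ is a pair $(p,c)$ at which $\Phi$ vanishes and has surjective differential. The least size of a regular zero is denoted by $\rho(\bA)$.
\end{defn}

A linear function on the target of $\Phi$ is a list $(G_1,\ldots,G_k)$ of Laurent polynomials in $y_1,\ldots,y_m$, with the exponents of $G_j$ in $A_j$. It annihilates the image of the differential at $(p,c)$ exactly when
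\begin{equation}\label{Dual}
G_j(p_i)=0\quad\forall i,j\;,\qquad\qquad\sum_jc_{ij}\frac{\partial G_j}{\partial y_u}(p_i)=0\quad\forall i,u\;.
\end{equation}
Thus the differential is surjective if and only if \eqref{Dual} forces $G_1=\cdots=G_k=0$.

\begin{rem}\label{Basic}
The following properties will be used without further mention.
\begin{itemize}
\item $\rho(\bA)\le\max_j\sharp A_j$. Take the points given by Remark~\ref{General}, with zero coefficients.
\item $\rho(\bA)$ does not increase if some $A_j$ is replaced by a subset or is deleted. This is clear from \eqref{Dual}.
\item $\rho(\bA)$ does not change if each $A_j$ is translated by its own vector $\gamma_j\in\Z^m$. The translations are compensated by the change of variables $c_{ij}\mapsto c_{ij}p_i^{-\gamma_j}$.
\end{itemize}
\end{rem}

The largeness of $\K$ enters only through the next lemma. Over $\mathbb{R}$, $\mathbb{C}$ or $\mathbb{Q}_p$ it follows from the implicit function theorem.

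\begin{lemma}\label{Implicit}
Let $Y$ be a Zariski open subset of an affine space, and let $\Psi(z,t)$ be a morphism over $\K$ from $Y\times\mathbb{A}^1$ to a vector space. If $\Psi(\cdot,0)$ vanishes with surjective differential at some $\K$-point $z_0$, then there is $t\in\K^*$ such that $\Psi(\cdot,t)$ vanishes with surjective differential at some $\K$-point.
\end{lemma}
\begin{proof}
Let $Z\subseteq Y\times\mathbb{A}^1$ be the locus where $\Psi$ vanishes and its differential with respect to $z$ is surjective. By the Jacobian criterion, $t:Z\to\mathbb{A}^1$ is smooth. The component of $Z$ through $(z_0,0)$ is then a smooth irreducible variety with a $\K$-point, on which $t$ is not constant. Since $\K$ is large, it has a $\K$-point with $t\ne0$.
\end{proof}

Here is the criterion of \cite[Lemma~2.1]{BM}, in the form we need.

\begin{lemma}\label{Criterion}
We have $\rmax(n,\bd)\le\rho\big(\Delta(d_1+1),\ldots,\Delta(d_k+1)\big)$.
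\end{lemma}
\begin{proof}
Let $r$ be the right-hand side and $\Phi$ the $r$-th moment map of the family. Given $\mu$ in its target, Lemma~\ref{Implicit} applied to $\Phi-t\mu$ gives $\Phi(p,c)=t\mu$ with $t\ne0$, so that $\Phi(p,c/t)=\mu$. Thus $\Phi$ is surjective on $\K$-points. Let $l_i:=x_0+p_{i1}x_1+\cdots+p_{im}x_m$. Up to nonzero multinomial factors, the entries of $\Phi(p,c)$ are the coefficients of the forms $\sum_ic_{ij}l_i^{d_j}$. Hence these forms can be prescribed arbitrarily.
\end{proof}

The degeneration in the next proof is of the kind used by Draisma \cite{Dr} to bound dimensions of secant varieties. What we need in addition is that the vanishing of the moments can be preserved. Weights on monomials are combined with the implicit function theorem for a similar purpose in \cite[Lemma~3]{BrS}.

\begin{lemma}\label{Cut}
Let $\bA$ be a family, $u\in\{1,\ldots,m\}$ and $b_1,\ldots,b_k\in\Z$. Define $\bA'$, $\bA''$ by
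\[
A'_j:=\{\alpha\in A_j:\alpha_u<b_j\}\;,\qquad A''_j:=\{\alpha\in A_j:\alpha_u\ge b_j\}\;.
\]
Then $\rho(\bA)\le\rho(\bA')+\rho(\bA'')$.
\end{lemma}
\begin{proof}
After translations, we can assume $b_j=0$ for all $j$. Let $z'=(p',c')$ and $z''=(p'',c'')$ be variable configurations of sizes $\rho(\bA')$ and $\rho(\bA'')$. Denote their moments by $\mu'_{j\alpha}$ and $\mu''_{j\alpha}$, for all $\alpha\in A_j$. Given $t\ne0$, multiply by $t$ the coefficients $c'_{ij}$ and the $u$-th coordinates of the points $p'_i$, and divide by $t$ the $u$-th coordinates of the points $p''_i$. The union of the modified configurations has moments
\[
t^{\alpha_u+1}\mu'_{j\alpha}+t^{-\alpha_u}\mu''_{j\alpha}\;.
\]
Dividing each moment by a power of $t$, we get
\[
\Psi_{j\alpha}(z',z'',t):=\begin{cases}\mu'_{j\alpha}+t^{-2\alpha_u-1}\mu''_{j\alpha}&\text{if }\alpha\in A'_j\;,\\ \mu''_{j\alpha}+t^{2\alpha_u+1}\mu'_{j\alpha}&\text{if }\alpha\in A''_j\;.\end{cases}
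\]
All the exponents of $t$ are now positive. Thus $\Psi$ extends to $t=0$, where it is the product of the moment maps of $\bA'$ and $\bA''$, and so Lemma~\ref{Implicit} applies. For $t\ne0$, the map $\Psi(\cdot,\cdot,t)$ differs from the moment map of $\bA$ by an automorphism of the source and a linear automorphism of the target. Hence $\bA$ has a regular zero of size $\rho(\bA')+\rho(\bA'')$.
\end{proof}

\section{On Staircase Configurations of Points}\label{Stairs}

In this section $m=2$. We begin by attaching a staircase to a list $\be$ as in Definition~\ref{DL}. Let $D:=D(\be)$, and order the list so that $e_j\ge D-1$ exactly when $j\le\kappa$. Note that $\kappa\ge1$. For $j\le\kappa$ set $b_j:=e_j+2\ge D+1$. Then
\[
\sum_{j=1}^\kappa b_j=\sigma_\be(D-1)+\kappa D=\sigma_\be(D)+\kappa(D+1)\;.
\]
Since $\sigma_\be(D-1)\ge D\ge\sigma_\be(D)$, this sum lies between $(\kappa+1)D$ and $(\kappa+1)(D+1)$. Hence we can fix
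\begin{equation}\label{Balanced}
a_0,\ldots,a_\kappa\in\{D,D+1\}\qquad\text{with}\qquad a_0+\cdots+a_\kappa=b_1+\cdots+b_\kappa\;.
\end{equation}
The numbers $\lambda_j:=b_j-a_{j-1}$ and $\nu_j:=b_j-a_j$ are nonnegative. Let
\[
\xi_j:=\lambda_1+\cdots+\lambda_j\;,\qquad\eta_j:=\nu_j+\cdots+\nu_\kappa\;,
\]
with $\xi_0=\eta_{\kappa+1}=0$. From \eqref{Balanced} we get
\begin{equation}\label{Corners}
\xi_i+\eta_{i+1}=a_i\quad(0\le i\le\kappa)\;,\qquad\xi_j+\eta_j=b_j\quad(1\le j\le\kappa)\;.
\end{equation}

\begin{defn}
With the above choices, $\Gamma:=\bigcup_{j=1}^\kappa[\xi_j]\times[\eta_j]\subset\N^2$ is the \emph{staircase of $\be$} (here $[0]=\emptyset$).
\end{defn}

\begin{lemma}\label{Count}
The staircase of $\be$ has $\Lambda(\be)$ elements.
\end{lemma}
\begin{proof}
The $\xi_j$ are nondecreasing and the $\eta_j$ are nonincreasing. So $\N^2\setminus\Gamma$ is the union of the quadrants $U_i:=(\xi_i,\eta_{i+1})+\N^2$, $0\le i\le\kappa$, and the indices of the quadrants that contain a given point form an interval. The indicator function of the union is therefore the sum of those of the $U_i$, minus the sum of those of the quadrants $U_{j-1}\cap U_j=(\xi_j,\eta_j)+\N^2$. By \eqref{Corners}, the number of $\alpha\in\Gamma$ with $|\alpha|=t$ is
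\[
t+1-\sum_{i=0}^\kappa(t+1-a_i)_++\sum_{j=1}^\kappa(t+1-b_j)_+\;.
\]
For $t<D$ this is $t+1$. For $t\ge D$ all the $t+1-a_i$ are nonnegative, and by \eqref{Balanced} the expression reduces to $\sum_{j\le\kappa}(b_j-1-t)_+=\sigma_\be(t)$.
\end{proof}

We now replace the staircase by a set of points, through the classical lifting of monomial ideals (see \cite{H}).

\begin{lemma}\label{Plane}
For $m=2$ and every $\bd$ we have
\[
\rho\big(\Delta(d_1+1),\ldots,\Delta(d_k+1)\big)\le\Lambda(\bd+\one)\;.
\]
\end{lemma}
\begin{proof}
We use the above notation with $\be:=\bd+\one$. Thus $d_j=b_j-3$ for $j\le\kappa$, and $d_j<D$ for $j>\kappa$. For $j\le\kappa$ choose monic polynomials $P_j\in\K[y_1]$ and $Q_j\in\K[y_2]$, of degrees $\lambda_j$ and $\nu_j$, so that the roots of $P_1\cdots P_\kappa$ and of $Q_1\cdots Q_\kappa$ are simple and lie in $\K^*$. Let
\[
X_j:=\{P_1\cdots P_j=Q_j\cdots Q_\kappa=0\}\;,\qquad X:=X_1\cup\cdots\cup X_\kappa\;.
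\]
Listing the roots of $P_1,P_2,\ldots$ and those of $Q_\kappa,Q_{\kappa-1},\ldots$, in these orders, identifies $X$ with $\Gamma$. So $\sharp X=\Lambda(\bd+\one)$ by Lemma~\ref{Count}. For $p=(s,t)\in X_j$ set
\[
c_j(p):=\frac1{(P_1\cdots P_j)'(s)\;(Q_j\cdots Q_\kappa)'(t)}\;,
\]
and set $c_j(p):=0$ if $p\in X\setminus X_j$ or $j>\kappa$. We shall prove that the points of $X$, with these coefficients, form a regular zero.

If $j\le\kappa$ and $|\alpha|\le d_j=\xi_j+\eta_j-3$, then $\alpha_1\le\xi_j-2$ or $\alpha_2\le\eta_j-2$. The moment $\sum_pc_j(p)p^\alpha$ is a product of two sums, one of which vanishes by Remark~\ref{Lagrange}. Hence all the moments vanish.

To study the differential we need the ideal of $X$. Homogenize the $P_j$ and $Q_j$ in $R:=\K[y_0,y_1,y_2]$. Let $B$ be the matrix with rows $0,\ldots,\kappa$ and columns $1,\ldots,\kappa$, whose $j$-th column has $P_j$ in row $j-1$, $-Q_j$ in row $j$, and zero elsewhere. Up to sign, its maximal minors are
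\[
F_i:=P_1\cdots P_i\,Q_{i+1}\cdots Q_\kappa\;,\qquad\deg F_i=a_i\;.
\]
Let $I:=(F_0,\ldots,F_\kappa)$. Since $F_0$ and $F_\kappa$ are coprime, $I$ has codimension two. By the Hilbert--Burch theorem \cite[Theorem~20.15]{E}, the sequence
\begin{equation}\label{HB}
0\longrightarrow\bigoplus_{j=1}^\kappa R(-b_j)\overset{B}{\longrightarrow}\bigoplus_{i=0}^\kappa R(-a_i)\longrightarrow I\longrightarrow0
\end{equation}
is exact. In particular, $I$ is saturated. It defines a subscheme of the reduced grid $F_0=F_\kappa=0$, which does not meet the line $y_0=0$. At a point $p$ of the grid exactly one $P_u$ and exactly one $Q_v$ vanish, and $p\in X_j$ if and only if $u\le j\le v$. All the $F_i$ vanish at $p$ if and only if $u\le v$. Hence $I$ is the homogeneous ideal of $X$. By \eqref{Balanced}, it contains no nonzero form of degree less than $D$.

Next we check that, for $p=(s,t)\in X$, the nonzero vector $(c_1(p),\ldots,c_\kappa(p))$ lies in the kernel of $B(p)$. This means that
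\begin{equation}\label{Kernel}
P_{i+1}(s)\,c_{i+1}(p)=Q_i(t)\,c_i(p)\qquad(0\le i\le\kappa)\;,
\end{equation}
where terms with index $0$ or $\kappa+1$ are read as zero. Let $u\le v$ be as above. If $i<u$ or $i\ge v$, both sides vanish. If $u\le i<v$, by the Leibniz rule both sides are the reciprocal of $(P_1\cdots P_i)'(s)\,(Q_{i+1}\cdots Q_\kappa)'(t)$.

Let $\omega$ be the cokernel of the transpose of $B$, so that $\omega=\Ext^1_R(I,R)=\Ext^2_R(R/I,R)$. We shall use the well-known isomorphism
\begin{equation}\label{Normal}
\omega\otimes_RI\cong\Hom_R(I,R/I)\;,
\end{equation}
whose proof we recall. By \eqref{HB}, $\Ext^1_R(I,V)=\omega\otimes_RV$, naturally in the module $V$. So there is an exact sequence
\[
\Hom_R(I,I)\to\Hom_R(I,R)\to\Hom_R(I,R/I)\to\omega\otimes_RI\to\omega\;.
\]
The first map is onto, because $I$ has codimension two and thus every homomorphism $I\to R$ is multiplication by an element of $R$. The last map is zero, because $I$ annihilates $\omega$. This proves \eqref{Normal}. Since $y_0$ is a nonzerodivisor on $R/I$, it is then a nonzerodivisor on $\omega\otimes_RI$.

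Now let $G_1,\ldots,G_k$ satisfy \eqref{Dual}, and homogenize $G_j$ to degree $d_j$. Then $G_j\in I$, which gives $G_j=0$ for $j>\kappa$. Let $\varepsilon_1,\ldots,\varepsilon_\kappa$ be the standard generators of $\omega$, of degrees $-b_1,\ldots,-b_\kappa$, and consider the homogeneous element
\[
\theta:=\sum_{j=1}^\kappa\varepsilon_j\otimes G_j\in\omega\otimes_RI\;.
\]
In the affine plane $y_0=1$, the module $\omega$ is supported on $X$. Its stalk at each $p\in X$ is a one-dimensional vector space, because $X$ is reduced. By \eqref{Kernel}, the assignment $\varepsilon_j\mapsto c_j(p)$ identifies this stalk with $\K$. The stalk of $\omega\otimes_RI$ is thereby identified with the cotangent space $\mathfrak{m}_p/\mathfrak{m}_p^2$, and the germ of $\theta$ with $\sum_jc_j(p)\,\mathrm{d}G_j(p)$. This is zero by \eqref{Dual}. Hence a power of $y_0$ annihilates $\theta$, and so $\theta=0$.

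But $\omega\otimes_RI$ is the cokernel of the map $I^{\oplus(\kappa+1)}\to I^{\oplus\kappa}$ given by the transpose of $B$. Thus there are forms $H_i\in I$, of degrees $a_i-3$, such that
\[
G_j=P_jH_{j-1}-Q_jH_j\qquad(1\le j\le\kappa)\;.
\]
Since $a_i-3<D$, all the $H_i$ vanish. So do all the $G_j$, and the differential is surjective.
\end{proof}

\section{On Boxes, Cubes and Simplices}\label{Boxes}

A grid of points can serve several boxes that are larger than the grid itself. The displacements of its points in a given direction account for the parts of the boxes that protrude in that direction. For the moments to vanish, each box needs one direction in which it does not protrude.

\begin{lemma}\label{Box}
Let $s_u\ge1$ and $e_{ju}\ge0$ be integers ($1\le u\le m$, $1\le j\le k$) such that
\begin{itemize}
\item $\sum_je_{ju}\le s_u$ for each $u$;
\item for each $j$ there is $u$ with $e_{ju}=0$.
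\end{itemize}
If $A_j:=\prod_u[s_u+e_{ju}]$, then
\[
\rho(\bA)\le\prod_u(s_u+1)+\max_j\,\sharp\{\alpha\in A_j:\alpha_u>s_u\text{ for at least two }u\}\;.
\]
\end{lemma}
\begin{proof}
Choose $Z_u\subset\K^*$ with $s_u+1$ elements, and let $q_u:=\prod_{a\in Z_u}(y_u-a)$ and $X:=Z_1\times\cdots\times Z_m$. Let $o_{ju}:=\sum_{i<j}e_{iu}$. For $a\in Z_u$ set
\[
c_{ju}(a):=\begin{cases}1/q_u'(a)&\text{if }e_{ju}=0\;,\\ a^{o_{ju}}&\text{if }e_{ju}>0\;,\end{cases}
\]
and give to $p=(a_1,\ldots,a_m)\in X$ the coefficients $c_j(p):=\prod_uc_{ju}(a_u)$. For $\alpha\in A_j$, the moment $\sum_pc_j(p)p^\alpha$ is the product of the sums $\sum_{a\in Z_u}c_{ju}(a)a^{\alpha_u}$. A factor with $e_{ju}=0$ vanishes by Remark~\ref{Lagrange}, because $\alpha_u\le s_u-1$. Hence all the moments vanish.

Let $G_1,\ldots,G_k$ satisfy \eqref{Dual} on $X$. A basis of the polynomials with exponents in $A_j$ is obtained from the monomials $y^\alpha$, $\alpha\in A_j$, by replacing each factor $y_u^{\alpha_u}$ with $\alpha_u>s_u$ by $q_u\,y_u^{\alpha_u-s_u-1}$. Let $W_j$ be the span of the basis elements in which at least two factors have been replaced. We can write
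\[
G_j=G_{j0}+\sum_{u=1}^mq_uG_{ju}+H_j\;,\qquad H_j\in W_j\;,
\]
where $G_{j0},\ldots,G_{jm}$ have degree at most $s_v$ in each $y_v$. Moreover, for $u\ge1$, $G_{ju}$ has degree less than $e_{ju}$ in $y_u$, and in particular it is zero when $e_{ju}=0$.

Since $G_j$ vanishes on $X$, so does $G_{j0}$, and therefore $G_{j0}=0$. On $X$ we then have $\partial G_j/\partial y_u=q_u'G_{ju}$, so \eqref{Dual} gives $\sum_jc_jG_{ju}=0$ on $X$. Fix $u$, and substitute a value $a_v\in Z_v$ for each $y_v$ with $v\ne u$. We get that the univariate polynomial
\[
\sum_{j\,:\,e_{ju}>0}\Big(\prod_{v\ne u}c_{jv}(a_v)\Big)\,y_u^{o_{ju}}\,G_{ju}(a_1,\ldots,y_u,\ldots,a_m)
\]
vanishes on $Z_u$. Its degree is less than $\sum_je_{ju}\le s_u$, so it is zero. Different summands involve disjoint sets of powers of $y_u$, and the factors in parentheses are nonzero. Hence each $G_{ju}$ vanishes on $X$, and so it is zero.

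Thus $G_j\in W_j$ for all $j$. By Remark~\ref{General}, adding at most $\max_j\dim W_j$ suitable points, with zero coefficients, gives a regular zero.
\end{proof}

Cubes of different sides protrude in all directions at once, so Lemma~\ref{Box} does not apply to them until they have been cut.

\begin{lemma}\label{Cube}
For each $m\ge3$ there is a constant $C$ with the following property. Let $L\ge\ell\ge1$ and $\ell_1,\ldots,\ell_k\in\{0,\ldots,\ell\}$ be integers with $\sum_j\ell_j\le L$. If $A_j:=[L+\ell_j]^m$, then
\[
\rho(\bA)\le L^m+C\varphi(L)\;,\qquad\text{where }\ \varphi(L):=L^{m-1}+\ell^2L^{m-2}\log\frac{2L}\ell\;.
\]
\end{lemma}
\begin{proof}
We fix $\ell$ and argue by induction on $L$, for all $k$ at once. If $L<3\ell$, then $\rho(\bA)\le(2L)^m\le9\cdot2^m\ell^2L^{m-2}$, and any $C\ge9\cdot2^m/\log2$ will do.

Let $L\ge3\ell$. By adding to the family some members with $\ell_j=1$, we can assume $\sum_j\ell_j=L$. Since $\ell_j\le L/3$, the indices can be divided into two sets $J_1,J_2$ such that the sums $L_i:=\sum_{j\in J_i}\ell_j$ satisfy
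\[
L_1+L_2=L\;,\qquad\ell\le L/3\le L_i\le2L/3\;.
\]
Let $\ell_j^{(i)}$ be $\ell_j$ if $j\in J_i$, and $0$ otherwise. In every coordinate, cut $[L+\ell_j]$ into two consecutive intervals of lengths $L_1+\ell_j^{(1)}$ and $L_2+\ell_j^{(2)}$. Repeated use of Lemma~\ref{Cut} gives
\[
\rho(\bA)\le\sum_{\iota\in\{1,2\}^m}\rho(\bA^\iota)\;,\qquad A_j^\iota:=\prod_{u=1}^m\left[L_{\iota_u}+\ell_j^{(\iota_u)}\right]\;.
\]

If $\iota$ is not constant, both hypotheses of Lemma~\ref{Box} hold with $s_u:=L_{\iota_u}$ and $e_{ju}:=\ell_j^{(\iota_u)}$. Since $L_i+1\le L$, we get
\[
\rho(\bA^\iota)\le\prod_uL_{\iota_u}+mL^{m-1}+\binom m2\ell^2(2L)^{m-2}\;.
\]
If $\iota=(i,\ldots,i)$, the induction hypothesis gives $\rho(\bA^\iota)\le L_i^m+C\varphi(L_i)$. The products $\prod_uL_{\iota_u}$ add up to $L^m$. Therefore
\[
\rho(\bA)\le L^m+C\big(\varphi(L_1)+\varphi(L_2)\big)+C_0\left(L^{m-1}+\ell^2L^{m-2}\right)\;,
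\]
with $C_0$ depending only on $m$. Because $m\ge3$, we have $L_1^{m-1}+L_2^{m-1}\le\frac23L^{m-1}$ and $L_1^{m-2}+L_2^{m-2}\le L^{m-2}$. Moreover $0<\log(2L_i/\ell)\le\log(2L/\ell)-\frac13$, since $\log\frac32>\frac13$. It follows that
\[
\varphi(L_1)+\varphi(L_2)\le\varphi(L)-\tfrac13\left(L^{m-1}+\ell^2L^{m-2}\right)\;,
\]
and the induction step holds provided that $C\ge3C_0$.
\end{proof}

\begin{lemma}\label{Simplex}
Let $m\ge3$. Let $D\ge w\ge1$ and $w_1,\ldots,w_k\in\{0,\ldots,w\}$ be integers with $\sum_jw_j\le D$. If $A_j:=\Delta(D+w_j)$, then
\[
\rho(\bA)\le\frac{D^m}{m!}+O\left(D^{m-1}\log(2w)+w^2D^{m-2}\log\frac{2D}w\right)\;.
\]
\end{lemma}
\begin{proof}
For integers $L\ge1$ and $h$, let $C(L,h):=\{\alpha\in[L]^m:|\alpha|<hL\}$. This set is nondecreasing in $L$, it is empty for $h\le0$, and it is the whole cube for $h\ge m$. For a power of two $T$, set
\[
L_j(T):=\left\lceil\frac{D+w_j}T\right\rceil\;,\qquad\bC(T,h):=\big(C(L_j(T),h)\big)_{1\le j\le k}\;.
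\]
Then $\bA=\bC(1,1)$. We have $L_j(T)\le2L_j(2T)$. Halving all the sides cuts $C(2L,h)$ into the sets $L\epsilon+C(L,2h-|\epsilon|)$, with $\epsilon\in\{0,1\}^m$. Hence Lemma~\ref{Cut} gives
\begin{equation}\label{Halve}
\rho\big(\bC(T,h)\big)\le\sum_{\epsilon\in\{0,1\}^m}\rho\big(\bC(2T,2h-|\epsilon|)\big)\;.
\end{equation}

We keep track of the iteration of \eqref{Halve} by subdividing the real simplex $\Sigma:=\{z\in[0,1)^m:|z|<1\}$. For $\gamma\in\N^m$ with $h:=T-|\gamma|\ge1$, we call $\Sigma\cap T^{-1}\left(\gamma+[0,1)^m\right)$ a \emph{cell of type $(T,h)$}. Its volume is $T^{-m}v(h)$, where $v(h)$ is the volume of $\{z\in[0,1)^m:|z|<h\}$. Halving the sides divides it into cells whose types are exactly the pairs $(2T,2h-|\epsilon|)$ in \eqref{Halve} with positive second entry.

Start with $\Sigma$, and keep halving every cell for which $h<m$ and $2T\le w$. We end up with a partition of $\Sigma$, and $\rho(\bA)$ is at most the sum of $\rho(\bC(T,h))$ over its cells. Every cell has $T\le w\le D$ and $1\le h\le2m-2$. In particular, there are $O(T^{m-1})$ cells for each $T$. We claim that every cell of the partition satisfies
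\begin{equation}\label{Cell}
\rho\big(\bC(T,h)\big)\le v(h)\left(\frac DT\right)^m+O\left(\left(\frac DT\right)^{m-1}+\frac{w^2D^{m-2}}{T^m}\log\frac{2D}w\right)\;.
\end{equation}

If $h<m$, then $T>w/2$, so $L_j(T)\le D/T+3$ for all $j$. Since $\sharp C(L,h)=v(h)L^m+O(L^{m-1})$, the first bound in Remark~\ref{Basic} gives \eqref{Cell}.

If $h\ge m$, then $v(h)=1$ and the family consists of cubes. Set
\[
L:=\lceil D/T\rceil+1\;,\qquad\ell:=\lfloor w/T\rfloor\;,\qquad\ell_j:=\lfloor w_j/T\rfloor\;.
\]
Then $L_j(T)\le L+\ell_j$, and the hypotheses of Lemma~\ref{Cube} hold. Since $L\le D/T+2\le3D/T$ and $w/(2T)\le\ell\le w/T$, that lemma gives \eqref{Cell}.

Finally, we sum \eqref{Cell} over the cells. The main terms add up to $D^m\operatorname{vol}\Sigma=D^m/m!$. The cells with a given $T$ contribute
\[
O\left(D^{m-1}+T^{-1}w^2D^{m-2}\log\frac{2D}w\right)
\]
to the error, and $T$ ranges over the powers of two not exceeding $w$.
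\end{proof}

\section{Decomposition in a sum of ridge polynomials}\label{Final}

The lower bound in the next statement uses the colon ideal argument by which Carlini, Catalisano and Geramita \cite{CCG} found the rank of monomials. That argument is applied to collections of monomials in \cite{CV}, and to forms of high rank in \cite{BuT}.

\begin{prop}\label{Ternary}
For every list $\bd$ of positive integers,
\[
\Lambda(\bd-\one)\le\rmax(3,\bd)\le\Lambda(\bd+\one)\;.
\]
In particular, $\left|\rmax(3,\bd)-\Lambda(\bd)\right|\le\max_jd_j+2$, and \eqref{MainS} holds uniformly in $k$.
\end{prop}
\begin{proof}
The upper bound follows from Lemmas~\ref{Criterion} and~\ref{Plane}.

For the lower bound, consider the staircase $\Gamma$ of $\be:=\bd-\one$, with the notation of Section~\ref{Stairs}. If $j\le\kappa$ and $\xi_j\eta_j\ne0$, let $g_j:=x_1^{\xi_j-1}x_2^{\eta_j-1}$, which has degree $d_j-1$ by \eqref{Corners}. Otherwise let $g_j:=0$. Suppose that the forms $x_0g_1,\ldots,x_0g_k$ have a simultaneous decomposition with linear forms $l_1,\ldots,l_r$. Let $X\subset\Ps^2$ be the set of points given by those $l_i$ that involve $x_0$. Differentiating with respect to $x_0$, we see that each $g_j$ is a linear combination of powers of these $l_i$ alone.

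Let $R=\K[y_0,y_1,y_2]$ act on forms by $y_u=\partial/\partial x_u$, and let $I\subseteq R$ be the homogeneous ideal of $X$. A form that vanishes at a point annihilates all the powers of the corresponding linear form. Hence $I+(y_0)$ is contained in the common annihilator $J$ of $g_1,\ldots,g_k$. No point of $X$ lies on $y_0=0$, so $R/(I+(y_0))$ has dimension $\sharp X$. On the other hand, the monomials $y_1^sy_2^t$ with $(s,t)\in\Gamma$ give a basis of $R/J$. By Lemma~\ref{Count},
\[
r\ge\sharp X\ge\sharp\Gamma=\Lambda(\bd-\one)\;.
\]

The comparison with $\Lambda(\bd)$ follows from \eqref{Shift}. For $k$ degrees equal to $d$, let $\tau:=(d+1)/(k+1)$. Then $D(\bd)=\lceil k\tau\rceil$ and $w_j=\lfloor\tau\rfloor$ in \eqref{Closed}. Since $\lfloor\tau\rfloor(\lfloor\tau\rfloor+1)$ differs from $\tau^2$ by at most $\tau$, we get
\[
\Lambda(\bd)=\frac{k^2\tau^2+k\tau^2}2+O(d)=\frac k{2(k+1)}\,d^2+O(d)\;.\qedhere
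\]
\end{proof}

In more variables, the lower bound we need is the count of parameters.

\begin{lemma}\label{Parameters}
Let $n\ge3$ and $D:=D(\bd)\ge2$. Among the lists of forms of degrees $\bd$, those of simultaneous rank at most $N(D-1)$ are not Zariski dense.
\end{lemma}
\begin{proof}
Let $E:=D-1$, $r:=N(E)$ and $S:=\{j:d_j+1>E\}$. The lists $(f_j)_{j\in S}$ of rank at most $r$ depend on $r$ points of $\Ps^m$ and $r\,\sharp S$ coefficients. So they lie in an algebraic set of dimension at most $mr+r\,\sharp S$. The differences $N(t+1)-N(t)=mN(t)/t$ are nondecreasing in $t$, and $\sigma_\bd(E)>E$. Therefore
\[
\sum_{j\in S}\big(N(d_j+1)-r\big)\ge\frac{mr}E\,\sigma_\bd(E)>mr\;,
\]
and that algebraic set is a proper one.
\end{proof}

\begin{prop}\label{Many}
Let $n\ge4$, $D:=D(\bd)$ and $w:=\max\{1,\,\max_jd_j+1-D\}$. Then
\[
\rmax(n,\bd)=\frac{D^{n-1}}{(n-1)!}+O\left(D^{n-2}\log(2w)+w^2D^{n-3}\log\frac{2D}w\right)\;.
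\]
\end{prop}
\begin{proof}
Let $w_j:=(d_j+1-D)_+$. Then $\sum_jw_j\le D$, so $w\le D$, and $\Delta(d_j+1)\subseteq\Delta(D+w_j)$. The upper bound follows from Lemmas~\ref{Criterion} and~\ref{Simplex}. Since $\K$ is infinite, Lemma~\ref{Parameters} gives $\rmax(n,\bd)>(D-1)^m/m!$, which is also true when $D=1$.
\end{proof}

\begin{prop}\label{Ridge}
As $d\to\infty$ we have
\[
M(3,d)=\frac{d^2}2-\frac{2\sqrt2}3\,d^{\frac32}+O(d)
\]
and, for every fixed $n\ge4$,
\[
M(n,d)=\frac{d^{\,n-1}}{(n-1)!}-\frac{\sqrt2}{(n-2)!}\,d^{\,n-\frac32}+O\left(d^{\,n-2}\log d\right)\;.
\]
\end{prop}
\begin{proof}
In view of \eqref{MR}, let $\bd:=(1,\ldots,d)$, $D:=D(\bd)$ and $w:=d+1-D$. The nonzero numbers $(d_j+1-D)_+$ are $1,\ldots,w$, and $w$ is the largest integer with $\binom{w+1}2\le d+1-w$. Hence
\[
w=\sqrt{2d}+O(1)\;,\qquad\frac{D^{n-1}}{(n-1)!}=\frac{d^{\,n-1}}{(n-1)!}-\frac{\sqrt2}{(n-2)!}\,d^{\,n-\frac32}+O\left(d^{\,n-2}\right)\;.
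\]
For $n\ge4$ the result follows from Proposition~\ref{Many}, because $w^2=O(d)$. For $n=3$, Proposition~\ref{Ternary} and \eqref{Closed} give
\[
M(3,d)=\binom{D+1}2+\binom{w+2}3+O(d)=\frac{d^2}2-\sqrt2\,d^{\frac32}+\frac{\sqrt2}3\,d^{\frac32}+O(d)\;.\qedhere
\]
\end{proof}

\begin{rem}
Let $\K$ be algebraically closed, and let $g(n,d)$ be the number of ridge polynomials needed for a \emph{general} polynomial. For $n\ge4$, Lemma~\ref{Parameters} and Proposition~\ref{Ridge} give $M(n,d)-g(n,d)=O\left(d^{\,n-2}\log d\right)$. In contrast,
\[
M(3,d)-g(3,d)=\frac{\sqrt2}3\,d^{\frac32}+O(d)\;.
\]
With $D,w$ as in the last proof, it suffices to show that $g(3,d)\le r:=N(D+1)$ for large $d$, since $g(3,d)>N(D-1)$ by Lemma~\ref{Parameters}.

For $2\le i\le w$ let $s_i:=\left\lceil(N(D+i)-r)/2\right\rceil\le(i-1)(D+w)/2+1$. Since $\sum_i(i-1)\le D-w$, we have $\sum_is_i\le D^2/2+w\le r$. So we can choose disjoint subsets of sizes $s_2,\ldots,s_w$ among $r$ general points. In degree $D+i-1$, give the coefficient $1$ to the points of the $i$-th subset, and let all the other coefficients be zero. Then \eqref{Dual} requires each $G_j$ to vanish at the $r$ points, and $G_{D+i-1}$ to be singular at $s_i$ of them. By the Alexander--Hirschowitz theorem \cite{AH}, general double points impose the expected number of conditions on plane curves of degree at least five. Hence all the $G_j$ vanish, and the $r$-th moment map is dominant.
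\end{rem}

\begin{thebibliography}{99}

\bibitem{AH}
Alexander, James and Hirschowitz, Andr\'e.
\newblock Polynomial interpolation in several variables.
\newblock {\em J. Algebraic Geom.}, \textbf{4} (1995) 201--222.

\bibitem{BS}
Bia{\l}ynicki-Birula, Andrzej and Schinzel, Andrzej.
\newblock Representations of multivariate polynomials by sums of univariate polynomials in linear forms.
\newblock {\em Colloq. Math.}, \textbf{112} (2008) 201--233.

\bibitem{BT}
Blekherman, Grigoriy and Teitler, Zach.
\newblock On maximum, typical and generic ranks.
\newblock {\em Math. Ann.}, \textbf{362} (2015) 1021--1031.

\bibitem{BrS}
Brosch, Daniel and Shapiro, Boris.
\newblock A uniform bound for sums of powers of complex forms.
\newblock arXiv:2612.09441.

\bibitem{BM}
Buczy\'nski, Jaros{\l}aw and Micha{\l}ek, Mateusz.
\newblock The asymptotics of maximal rank of three-way tensors.
\newblock arXiv:2611.34052.

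\bibitem{BuT}
Buczy\'nski, Jaros{\l}aw and Teitler, Zach.
\newblock Some examples of forms of high rank.
\newblock {\em Collect. Math.}, \textbf{67} (2016) 431--441.

\bibitem{CCG}
Carlini, Enrico, Catalisano, Maria Virginia and Geramita, Anthony V.
\newblock The solution to the Waring problem for monomials and the sum of coprime monomials.
\newblock {\em J. Algebra}, \textbf{370} (2012) 5--14.

\bibitem{CV}
Carlini, Enrico and Ventura, Emanuele.
\newblock A note on the simultaneous Waring rank of monomials.
\newblock {\em Illinois J. Math.}, \textbf{61} (2017) 517--530.

\bibitem{CQU}
Comon, Pierre, Qi, Yang and Usevich, Konstantin.
\newblock Identifiability of an X-rank decomposition of polynomial maps.
\newblock {\em SIAM J. Appl. Algebra Geom.}, \textbf{1} (2017) 388--414.

\bibitem{DP}
De Paris, Alessandro.
\newblock The asymptotic leading term for maximum rank of ternary forms of a given degree.
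\newblock {\em Linear Algebra Appl.}, \textbf{500} (2016) 15--29.

\bibitem{Dr}
Draisma, Jan.
\newblock A tropical approach to secant dimensions.
\newblock {\em J. Pure Appl. Algebra}, \textbf{212} (2008) 349--363.

\bibitem{E}
Eisenbud, David.
\newblock {\em Commutative Algebra with a View Toward Algebraic Geometry.}
\newblock Graduate Texts in Mathematics, vol.~150, Springer-Verlag, New York, 1995.

\bibitem{GJM}
Ga{\l}\c{a}zka, Maciej, Jung, Jaewoo and Moon, Hyunsuk.
\newblock Simultaneous Waring problems for binary forms and the geometry of rational curves.
\newblock arXiv:2611.32267.

\bibitem{H}
Hartshorne, Robin.
\newblock Connectedness of the Hilbert scheme.
\newblock {\em Publ. Math. IH\'ES}, \textbf{29} (1966) 5--48.

\bibitem{I}
Iarrobino, Anthony.
\newblock Compressed algebras: Artin algebras having given socle degrees and maximal length.
\newblock {\em Trans. Amer. Math. Soc.}, \textbf{285} (1984) 337--378.

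\bibitem{Pi}
Pinkus, Allan.
\newblock {\em Ridge Functions.}
\newblock Cambridge University Press, Cambridge, 2015.

\bibitem{Po}
Pop, Florian.
\newblock Embedding problems over large fields.
\newblock {\em Ann. of Math. (2)}, \textbf{144} (1996) 1--34.

\bibitem{S1}
Schinzel, Andrzej.
\newblock On a decomposition of polynomials in several variables.
\newblock {\em J. Th\'eor. Nombres Bordeaux}, \textbf{14} (2002) 647--666.

\bibitem{S2}
Schinzel, Andrzej.
\newblock On a decomposition of polynomials in several variables, II.
\newblock {\em Colloq. Math.}, \textbf{92} (2002) 67--79.

\end{thebibliography}
\end{document}
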